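# Optimal approximation ratios for hierarchically specified constraint satisfaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hierarchical specification of length $n$ can describe a graph or formula of exponential size. Marathe, Hunt and Ravi gave $1/2$-approximations for MAX CUT and MAX 3SAT on such inputs, and Agarwal and Condon improved the second ratio to $2/3$. We show that every Boolean constraint satisfaction problem can be approximated, in randomized time $2^{O(\log^4 n)}$, arbitrarily close to the ratio of its basic semidefinite relaxation. This gives $0.878$ for MAX CUT and $7/8-\varepsilon$ for MAX 3SAT, matching the hardness thresholds for ordinary inputs. In polynomial time we obtain $3/4-\varepsilon$ for MAX SAT and $0.637$ for MAX CUT on simple graphs. For independent set we obtain, in polynomial time, essentially any ratio achievable on ordinary inputs.

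## 1. Previous work and new results

All approximation ratios are written as numbers at most 1. MAX 3SAT allows clauses with one, two or three literals.

Marathe, Hunt and Ravi [MHR] studied approximation in Lengauer's hierarchical model. In time polynomial in the specification, they achieved $1/2$ for MAX CUT and MAX 3SAT, and $1/B$ for independent set in graphs of maximum degree $B$. Agarwal and Condon [AC] achieved $2/3$ for MAX SAT. They also proved that approximating MAX SAT and MAX CUT within some constant is PSPACE-hard.

Marathe, Hunt, Stearns and Radhakrishnan [MHSR] essentially matched the ratios known for ordinary inputs, but only for *level-restricted* specifications, in which an edge spans boundedly many levels of the hierarchy. For unrestricted specifications, the ratios above are, to our knowledge, the best known, even if quasi-polynomial time is allowed.

| Problem | Previous best | New, polynomial time | New, time $2^{O(\log^4 n)}$ |
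|---|---|---|---|
| Weighted MAX CUT | $1/2$ | | $0.878$ |
| MAX CUT, simple graphs | $1/2$ | $0.637$ | $0.878$ |
| Weighted MAX 3SAT | $2/3$ | $3/4-\varepsilon$ | $7/8-\varepsilon$ |
| Weighted MAX SAT | $2/3$ | $3/4-\varepsilon$ | |
| Independent set, degree $B$ | $1/B$ | $(1-\varepsilon)\times$ ordinary ratio | |

A solution can be exponentially long, so we solve the *query problem* of [MHR]. A **query algorithm** has a randomized preprocessing phase that outputs a string of polynomial length. Given this string and the address of a variable, a deterministic procedure returns the variable's value. All answers therefore belong to one assignment. Time bounds apply to preprocessing and to each query. With probability at least $1-2^{-n}$, the assignment has the stated ratio and preprocessing reports its value within a factor $1\pm\varepsilon$.

Let $\Lambda$ be a finite set of satisfiable Boolean predicates. Let $\alpha_\Lambda$ be the integrality ratio of its basic semidefinite relaxation, defined in Section 2.

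**Theorem 1.** For fixed $\Lambda$ and $\varepsilon>0$, hierarchical weighted MAX CSP$(\Lambda)$ has a query algorithm with ratio $\alpha_\Lambda-\varepsilon$ and time $2^{O(\log^4 n)}$.

For MAX CUT, $\alpha_\Lambda\ge\alpha_{GW}=0.87856\ldots$ [GW95]. For MAX 3SAT, $\alpha_\Lambda\ge7/8$ [KZ, Z].

An ordinary instance is a specification with one cell, so ordinary hardness results apply. Exceeding $7/8$ by a constant is NP-hard for MAX 3SAT [H]. Exceeding $\alpha_\Lambda$ by a constant is NP-hard under the Unique Games Conjecture [R]. Proofs of that conjecture, and of optimal MAX CUT hardness, were recently announced [O]. Given these results, the ratios in Theorem 1 are optimal for quasi-polynomial time, unless NP has randomized quasi-polynomial algorithms. Our proofs do not use these hardness results.

**Theorem 2.** Hierarchical weighted MAX SAT has a query algorithm with ratio $3/4-\varepsilon$ and time $2^{O(1/\varepsilon^2)}\operatorname{poly}(n)$.

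**Theorem 3.** The following ratios are achievable in deterministic polynomial time, with the solution returned as a hierarchical specification.

- (a) $(1-\varepsilon)\rho$ for unweighted independent set on any hereditary graph class that has a deterministic polynomial-time $\rho$-approximation on ordinary inputs, for constant $\rho$.
- (b) $0.637$ for MAX CUT when the specified graph is simple and unweighted.

Theorem 1 does not give polynomial time. Whether weighted hierarchical MAX CUT has a polynomial-time constant ratio above $1/2$ remains open.

**Method for Theorem 1.** We give each root-to-leaf path of the hierarchy its own Gram matrix. This relaxation can cheat, because decisions near the root may depend on the rest of the path. We penalize that dependence by a matrix analogue of Massey's directed information. Two facts drive the proof:

1. The penalized problem can be solved in $O(\log^3 n)$ iterations.
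2. A solution with small penalty can be converted into consistent vectors by a martingale construction.

Relaxing each scenario separately goes back to Rockafellar and Wets [RW]. Our iteration is of Blahut–Arimoto type, analyzed with Bregman divergences as in [HSF]. Evaluating iterates recursively on demand is an idea from local algorithms [PR, Y] and multistage optimization [ZJ, CCG]. The final rounding adapts the variable folding of Raghavendra and Steurer [RS].

## 2. Preliminaries

A **specification** is a sequence of cells. Each cell lists:

- pins, which are formal parameters;
- declared variables;
- constraints on distinct pins or declared variables, with positive integer weights in binary;
- calls to earlier cells, binding their pins to distinct pins or declared variables of the caller.

The last cell has no pins. Expanding it, with fresh declared variables at each call, produces a tree of cell instances. The *address* of a variable is its declaration together with the sequence of calls leading to it. For graphs, variables are vertices and constraints are edges. We repeatedly use the following property.

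> **(P)** No cell occurs twice on a path from the root. All variables of a constraint are declared on the path from the root to the instance containing that constraint. In particular, they have distinct declarations.

Variable counts and total weights in the expansion of each cell can be computed bottom-up in polynomial time. Hence we can sample a constraint with probability proportional to its weight.

Except in Section 9, normalize the total weight to 1. A random assignment shows that $\mathrm{OPT}\ge2^{-k}$ for predicates of arity at most $k$, and that $\mathrm{OPT}\ge1/2$ for nonempty clauses.

It therefore suffices, for a target ratio $\alpha$, to achieve **expected** value $\alpha\,\mathrm{OPT}-O(\varepsilon)$. Indeed, a random variable in $[0,1]$ is at least its mean minus $\varepsilon$ with probability at least $\varepsilon$. Run $O(n/\varepsilon)$ trials, estimate their values by sampling, keep the best, and rescale $\varepsilon$. We take $\varepsilon$ to be rational and sufficiently small. Constants in $O(\cdot)$ may depend on $k$.

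**The basic relaxation.** Variables take values $\pm1$, and $x_0=1$ is a constant. The relaxation chooses a unit vector $y_u$ for each variable and for $u=0$. For each constraint it chooses a distribution $\mu$ on assignments to the constraint's variables, subject to
$$\mathbb E_\mu[x_ux_v]=\langle y_u,y_v\rangle$$
for all $u,v$ among those variables and $0$. It maximizes the weighted sum of the satisfaction probabilities. The number $\alpha_\Lambda$ is the infimum of $\mathrm{OPT}/\mathrm{SDP}$ over ordinary weighted instances.

**Relative entropy.** For positive semidefinite matrices of equal trace, let $D(A\|B)=\operatorname{tr}A(\ln A-\ln B)$. We use three standard facts [W, Chapter 5].

- $D$ is jointly convex.
- *Data processing:* $D$ does not increase when a map $Z\mapsto\sum_jK_jZK_j^T$ with $\sum_jK_j^TK_j=\mathrm{Id}$ is applied to both arguments. Taking the diagonal in an orthonormal basis is such a map.
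- *Pinsker's inequality:* $D(A\|B)\ge\|A-B\|_1^2/(2\operatorname{tr}A)$.

## 3. Reduction to a binary tree

A **tree instance** of depth $N\ge3$ has nodes $v\in\{+,-\}^{\le N}$. The root represents $x_0$, and every other node is a variable. For a leaf $\omega$, let $\omega_i$ be its prefix of length $i$.

Each leaf $\omega$ carries one constraint, computable in polynomial time, on at most $k$ of its non-root prefixes. Let $S_\omega$ consist of the depths of these prefixes together with $0$. The value of an assignment is the probability that it satisfies the constraint of a uniformly random leaf.

**Lemma 4.** A specification yields a tree instance of depth $N=\operatorname{poly}(n,\log(1/\varepsilon))$ with optimum at least $\mathrm{OPT}-\varepsilon$. Query access to a tree assignment of value $a$ gives, with polynomial overhead, query access to an assignment of the specification with expected value at least $a-\varepsilon$.

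*Proof.* Sample a constraint by starting at the root and repeatedly choosing a local constraint or a call, in proportion to its total weight. There are at most $n$ phases, each with at most $n$ options.

Implement a phase by $n$ dummy bits followed by $b=\lceil\log_2(n^2/\varepsilon)\rceil$ selection bits. The node reached after the $j$th dummy bit represents the current instance's $j$th declared variable. Round each selection probability up or down to a multiple of $2^{-b}$, preserving the sum. Once a constraint is selected, pad to depth $N=n(n+b)$.

The distribution of constraints changes by at most $n^22^{-b}\le\varepsilon$ in total variation. Copying an optimal assignment to the representing nodes proves the first claim.

Conversely, choose a uniform dummy string for each cell. For each call in each cell, choose a uniform string among those selecting it, or an arbitrary string if there is none. Make these choices independently. They map each variable address to a tree node, and we give the variable that node's value.

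Fix a constraint that is selected with positive probability. By (P), the strings along its address are independent. They have the same joint law as the corresponding bits of a uniform leaf conditioned on selecting that constraint. Thus the expected value under the rounded weights is exactly $a$. ∎

Through Section 7 we work with a tree instance, and OPT denotes its optimum. One short sample suffices to estimate conditional expectations at every node.

**Lemma 5.** Fix a function $g$ from leaves to $[-1,1]^m$. Draw $M=O(\rho^{-2}(N+\log(m/\gamma)))$ independent uniform leaves. For a node $v$, replace the first $|v|$ bits of each sample by $v$, and average $g$ over the results. With probability at least $1-\gamma$, this average is within $\rho$ of $\mathbb E[g\mid v]$ in every coordinate, for every $v$.

*Proof.* Apply Hoeffding's inequality and a union bound over fewer than $m2^{N+1}$ pairs of a node and a coordinate. ∎

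Every application uses a fresh sample, stored in the preprocessing string. We make the total failure probability at most $\varepsilon$ and assume below that all applications succeed. On failure, the algorithm may return default answers.

**Weights.** Put
$$p_i=\Pr[i\in S_\omega],\qquad d_v(i)=\Pr[i\in S_\omega\mid v].$$
Since $\sum_ip_i\le k+1$ and $p\ln(1/p)\le p\ln N+1/N$,
$$\sum_i p_i\bigl(1+\ln(1/p_i)\bigr)=O(\log N).\tag{1}$$

Use Lemma 5 to obtain estimates $\hat d_v(i)\in[0,1]$ with error at most $1/N$. For $0\le i\le|v|$, define
$$w_v(i)=\frac1N+\max\{\hat d_u(i):u\text{ is a prefix of }v,\ |u|\ge i\}.$$
These weights are computable in polynomial time and are nondecreasing along paths. They satisfy
$$\max\{d_v(i),1/N\}\le w_v(i)\le2,\qquad \mathbb E_\omega\sum_iw_\omega(i)=O(\log N).\tag{2}$$
For the last bound, $d_{\omega_t}(i)$ is a $[0,1]$-valued martingale with mean $p_i$. Doob's inequality gives $\Pr[\max_td_{\omega_t}(i)\ge s]\le p_i/s$. Integrating bounds the expected maximum by $p_i(1+\ln(1/p_i))$, and (1) applies.

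## 4. The penalty

Let $\mathcal C$ be the set of symmetric matrices indexed by $\{0,\dots,N\}$ that have unit diagonal and satisfy $X\succeq(\varepsilon/2)\mathrm{Id}$. Write $X_{\le t}$ for the leading block indexed by $0,\dots,t$. For a node $v$, put $W_v=\operatorname{diag}(w_v)$ and define
$$X[v]=W_v^{1/2}X_{\le|v|}W_v^{1/2},\qquad h_v(X)=\operatorname{tr}\bigl(X[v]\ln X[v]\bigr).$$
The trace of $X[v]$ is constant on $\mathcal C$. Hence the Bregman divergence of $h_v$ is
$$D_v(X,Y):=h_v(X)-h_v(Y)-\langle\nabla h_v(Y),X-Y\rangle=D(X[v]\,\|\,Y[v]).$$

All eigenvalues of $X[v]$ lie in $[\varepsilon/(2N),\,2N+2]$. Consequently $h_v$, $\nabla h_v$ and $D_v$ have Lipschitz constants $\operatorname{poly}(N/\varepsilon)$ on $\mathcal C$. This will control sampling errors.

Consider a family $\mathbf X=(X_\omega)$ of matrices in $\mathcal C$, one for each leaf. Write $X_v=\mathbb E[X_\omega\mid v]$. For each internal node $v$, let
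$$g_v(\mathbf X)=\frac12\sum_{s=\pm}D_v(X_{vs},X_v)=\frac{h_v(X_{v+})+h_v(X_{v-})}{2}-h_v(X_v).$$
This measures how much the next bit changes the entries that should already be fixed at $v$. With $v'$ denoting the parent of $v$, define
$$I(\mathbf X)=\sum_{|v|<N}2^{-|v|}g_v(\mathbf X),\qquad H(\mathbf X)=\mathbb E_\omega h_\omega(X_\omega),$$
$$J(\mathbf X)=\sum_{|v|\ge1}2^{-|v|}(h_v-h_{v'})(X_v).$$
Our penalty is $I$. Write $D_H$ and $D_J$ for the Bregman divergences of $H$ and $J$.

**Lemma 6.** The function $I$ is nonnegative and convex, $H-I-J$ is constant, and $0\le D_J\le D_H$.

*Proof.* The first assertion follows from nonnegativity and joint convexity of relative entropy. Expanding the sums gives $H-I-J=h_{\rm root}(X_{\rm root})$, which is constant. Convexity of $I$ now gives $D_J\le D_H$.

For $D_J\ge0$, it suffices to prove $D_v\ge D_{v'}$. Extend $w_{v'}$ by a zero in its missing coordinate, and put
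$$R=\operatorname{diag}\sqrt{w_{v'}/w_v},\qquad \bar R=(\mathrm{Id}-R^2)^{1/2}.$$
Apply data processing to $X[v]$ and $Y[v]$ with the map $Z\mapsto RZR\oplus\bar RZ\bar R$. The first blocks contribute exactly $D_{v'}(X,Y)$. The second blocks have equal traces, so their contribution is nonnegative. ∎

## 5. Solving the penalized problem

A pair $(X,\mu)$ is **feasible at a leaf $\omega$** if:

- $X$ has unit diagonal and $X\succeq\varepsilon\,\mathrm{Id}$;
- $\mu$ is a distribution on $\{\pm1\}^{S_\omega}$ with $x_0=1$;
- $\mathbb E_\mu[x_ix_j]=X(i,j)$ for all $i,j\in S_\omega$.

A *feasible family* has a feasible pair at every leaf. We still denote it by $\mathbf X$. Let $f_\omega(\mu)$ be the probability that $\mu$ satisfies the constraint at $\omega$, and let $f(\mathbf X)=\mathbb E_\omega f_\omega(\mu_\omega)$. Set
$$\beta=\lceil\varepsilon^{-4}\ln N\rceil,\qquad F=f-\beta I.$$

**Lemma 7.** We can construct a feasible family $\bar{\mathbf X}$ with
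$$f(\bar{\mathbf X})\ge\mathrm{OPT}-3\varepsilon,\qquad I(\bar{\mathbf X})\le2/\beta.$$
Its pair at any given leaf is computable in time $(N/\varepsilon)^{O(T)}$, where $T=O(\varepsilon^{-5}\log^3N)$.

*Proof.* **A comparison solution.** Fix an optimal assignment, and let $z_\omega\in\{\pm1\}^{N+1}$ list its values along the path to $\omega$. Put
$$X^*_\omega=(1-\varepsilon)z_\omega z_\omega^T+\varepsilon\,\mathrm{Id}.$$
The corresponding distribution uses $z_\omega$ with probability $1-\varepsilon$ and is uniform otherwise. This family is feasible. Its leading blocks depend only on the corresponding prefixes, so $I(\mathbf X^*)=0$. Hence $F(\mathbf X^*)\ge\mathrm{OPT}-\varepsilon$.

Start with $X^0_\omega=\mathrm{Id}$ and uniform distributions. If $m=\operatorname{tr}W_\omega$, then
$$D_\omega(X^*_\omega,\mathrm{Id})=h_\omega(X_\omega^*)-\sum_iw_\omega(i)\ln w_\omega(i)\le m\ln m-m\ln\frac m{N+1}=m\ln(N+1).$$
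By (2),
$$D_H(\mathbf X^*,\mathbf X^0)=O(\log^2N).\tag{3}$$

**The iteration.** Given $\mathbf X^r$, put
$$G_\omega=\sum_{t=1}^N\nabla(h_{\omega_t}-h_{\omega_{t-1}})(X^r_{\omega_t}).$$
The derivative of $J$ at $\mathbf X^r$ in a direction $\mathbf U$ is $\mathbb E_\omega\langle G_\omega,U_\omega\rangle$. At each leaf, consider maximizing
$$f_\omega(\mu)+\beta\langle G_\omega,X\rangle-\beta h_\omega(X)\tag{4}$$
over feasible pairs. Let $\mathbf P$ be a family of exact maximizers. The algorithm takes $\mathbf X^{r+1}$ to be feasible and within $\rho$ of the maximum at every leaf, where $\rho=1/\operatorname{poly}(N/\varepsilon)$ is chosen below.

To compute one such pair, estimate the matrices $X^r_{\omega_t}$ by Lemma 5. The estimates are averages of matrices in $\mathcal C$, so they lie in $\mathcal C$. Polynomially many samples therefore determine $G_\omega$ to the required accuracy.

Then maximize (4) by the ellipsoid method. This is a concave problem of polynomial dimension with a polynomial Lipschitz bound. Within its affine hull, the feasible set contains a ball of inverse-polynomial radius around the initial pair. Moving slightly toward that pair makes an approximate solution exactly feasible.

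Thus evaluating one leaf of $\mathbf X^{r+1}$ takes polynomial work and polynomially many evaluations of $\mathbf X^r$. Evaluating $T$ iterations recursively costs $(N/\varepsilon)^{O(T)}$.

**Convergence.** By Lemma 6, the average of (4) over leaves differs by a constant from
$$\Phi(\mathbf X)=F(\mathbf X)-\beta D_J(\mathbf X,\mathbf X^r).$$
First-order optimality says that a feasible pair with matrix $X$ falls short of the maximum in (4) by at least $\beta D_\omega(X,P_\omega)$. This has two consequences:
$$\Phi(\mathbf P)\ge\Phi(\mathbf X^*)+\beta D_H(\mathbf X^*,\mathbf P),\qquad D_\omega(X^{r+1}_\omega,P_\omega)\le\rho/\beta.$$
By the second inequality, Pinsker's inequality and the Lipschitz bounds, an inverse-polynomial $\rho\le\varepsilon/2$ ensures
$$\beta\,\bigl|D_H(\mathbf X^*,\mathbf P)-D_H(\mathbf X^*,\mathbf X^{r+1})\bigr|\le\varepsilon/2.$$
Using $0\le D_J\le D_H$, we obtain
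$$
\begin{aligned}
F(\mathbf X^{r+1})&\ge\Phi(\mathbf X^{r+1})\ge\Phi(\mathbf P)-\rho\\
&\ge F(\mathbf X^*)-\beta D_H(\mathbf X^*,\mathbf X^r)+\beta D_H(\mathbf X^*,\mathbf X^{r+1})-\varepsilon.
\end{aligned}
$$

Let $\bar{\mathbf X}$ be the average of $\mathbf X^1,\dots,\mathbf X^T$. Telescoping, concavity of $F$, and (3) give
$$F(\bar{\mathbf X})\ge\mathrm{OPT}-2\varepsilon-O(\beta\log^2N/T)\ge\mathrm{OPT}-3\varepsilon$$
for a suitable $T=O(\varepsilon^{-5}\log^3N)$. Both claims follow because $I\ge0$ and $f\le1$. ∎

## 6. From a small penalty to consistent vectors

We must assign one vector to each node, independently of the path taken below it. Adding up the errors at successive levels would lose a power of $N$. We instead arrange for the errors to form a martingale.

**Lemma 8.** Let $\mathbf Y$ be any family in $\mathcal C$. There are unit vectors $y_v\in\mathbb R^{N+1}$ such that
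$$\mathbb E_\omega\max_{i,j\in S_\omega}\bigl|\langle y_{\omega_i},y_{\omega_j}\rangle-Y_\omega(i,j)\bigr|=O\Bigl(\sqrt{I(\mathbf Y)\log N}\Bigr).$$
The vector $y_v$ is computable, to any polynomial number of bits and in polynomial time, from the means $Y_u$ and weights $w_u$ at the prefixes $u$ of $v$.

*Proof.* **Construction.** At each node $v$ of depth $t$, we maintain a square matrix $V_v$, with rows indexed by $0,\dots,t$, such that
$$V_vV_v^T=(Y_v)_{\le t}+B_v,\qquad B_v\succeq0.\tag{5}$$
At the root, take $V=(1)$, $B=(0)$ and $y_{\rm root}=(1)$. Vectors are padded with zeros as needed.

At an internal node $v$, put
$$Z=Y_v[v],\qquad A=W_v^{1/2}V_vV_v^TW_v^{1/2},\qquad \delta=Y_{v+}[v]-Z.$$
Then $A\succeq Z\succ0$ and $Y_{v\pm}[v]=Z\pm\delta$. Let $L$ be the unique symmetric solution of
$$LA+AL=\delta.$$
In an eigenbasis of $A$, its entries are $\delta_{ij}/(\lambda_i+\lambda_j)$. Up to a factor of two, $L$ is the symmetric logarithmic derivative of quantum estimation theory. Define
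$$\Delta_v=W_v^{-1/2}LW_v^{1/2}V_v.$$
For either sign $s$, multiplication gives
$$(V_v+s\Delta_v)(V_v+s\Delta_v)^T=(Y_{vs})_{\le t}+B_v+\Delta_v\Delta_v^T.$$

Set $B_{vs}=(B_v+\Delta_v\Delta_v^T)\oplus0$ and $U=V_v+s\Delta_v$. The positive definite matrix $(Y_{vs})_{\le t+1}+B_{vs}$ has the form
$$\begin{pmatrix}UU^T&a\\a^T&1\end{pmatrix}.$$
Form $V_{vs}$ by appending a zero column to $U$, and then appending the row
$$y_{vs}=\Bigl((U^{-1}a)^T,\ \sqrt{1-|U^{-1}a|^2}\Bigr).$$
This row is a unit vector, and (5) is preserved.

**The cost of one step.** Write $\Delta_v(i)$ for row $i$ of $\Delta_v$. We claim that
$$c:=\sum_iw_v(i)|\Delta_v(i)|^2\le\tfrac12g_v(\mathbf Y).\tag{6}$$
We have $c=\operatorname{tr}(L^2A)$ and $\operatorname{tr}(L\delta)=2c$. In an eigenbasis of $L$, let $\ell_j,z_j,\delta_j$ be the diagonal entries of $L,Z,\delta$. Data processing and the inequality $(1+x)\ln(1+x)+(1-x)\ln(1-x)\ge x^2$ give
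$$g_v(\mathbf Y)\ge\sum_j\frac{\delta_j^2}{2z_j}\ge\sum_j(2\ell_j\delta_j-2\ell_j^2z_j)=4c-2\operatorname{tr}(L^2Z)\ge2c.$$
This proves (6).

**The error at a leaf.** Let $s_1,\dots,s_N$ be the bits of $\omega$, and define
$$M_i=\sum_{t=i}^{N-1}s_{t+1}\Delta_{\omega_t}(i),\qquad Q_i=\sum_{t=i}^{N-1}|\Delta_{\omega_t}(i)|^2.$$
Row $i$ of $V_\omega$ is $y_{\omega_i}+M_i$, and $B_\omega(i,i)=Q_i$. By (5) and positive semidefiniteness of $B_\omega$,
$$\bigl|\langle y_{\omega_i},y_{\omega_j}\rangle-Y_\omega(i,j)\bigr|\le|M_i|+|M_j|+|M_i||M_j|+\sqrt{Q_iQ_j}.$$
Put $R=\sum_{i\in S_\omega}(|M_i|+\sqrt{Q_i})$. For distinct $i,j\in S_\omega$, the error is at most $\min\{2,R+R^2\}\le2R$. For $i=j$ it is zero. It remains to bound $\mathbb ER$.

**Conditioning on a variable being used.** Fix $i$ with $p_i>0$, and let $\mathbb E_i$ denote expectation conditioned on $i\in S_\omega$. The bits now have biases $\theta_t=\mathbb E_i[s_{t+1}\mid\omega_t]$. The conditional law has relative entropy $\ln(1/p_i)$ from the uniform law. The chain rule and Pinsker's inequality give
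$$\mathbb E_i\sum_t\theta_t^2\le2\ln(1/p_i).$$
Split
$$M_i=\sum_t(s_{t+1}-\theta_t)\Delta_{\omega_t}(i)+\sum_t\theta_t\Delta_{\omega_t}(i).$$
The first sum is a martingale under the conditional law, so its second moment is at most $\mathbb E_iQ_i$. Applying Cauchy–Schwarz to the second sum yields
$$\mathbb E_i\bigl[|M_i|+\sqrt{Q_i}\bigr]\le\Bigl(2+\sqrt{2\ln(1/p_i)}\Bigr)\sqrt{\mathbb E_iQ_i}.$$
Furthermore, by (2) and (6),
$$\sum_ip_i\,\mathbb E_iQ_i=\sum_{|v|<N}2^{-|v|}\sum_{i\le|v|}d_v(i)|\Delta_v(i)|^2\le\tfrac12I(\mathbf Y).$$
Cauchy–Schwarz over $i$, together with (1), now gives $\mathbb ER=O(\sqrt{I(\mathbf Y)\log N})$.

**Computation.** Either child's mean, together with $Y_v$, determines $\delta$. Thus the construction of $y_v$ uses only data at prefixes of $v$. By (5), every $V_v$ has smallest singular value at least $\sqrt{\varepsilon/2}$. By (2) and (6), its norm is polynomially bounded. Each of the at most $N$ steps therefore amplifies small numerical errors by at most $\operatorname{poly}(N/\varepsilon)$, so polynomially many working bits suffice. ∎

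We cannot compute the means $\bar X_v$ exactly, so we apply Lemma 8 to a nearby family. Obtain estimates $\hat X_v$ with entrywise error $\rho$ from Lemma 5, and define
$$Y_{\rm root}=\hat X_{\rm root},\qquad Y_{v\pm}=Y_v\pm\tfrac12(\hat X_{v+}-\hat X_{v-}).$$
These matrices have unit diagonal and are exactly the conditional means of their leaf values. Each is entrywise within $(N+1)\rho$ of $\bar X_v$.

For a sufficiently small inverse-polynomial $\rho$, they lie in $\mathcal C$, differ entrywise from $\bar X_v$ by at most $\varepsilon^2$, and satisfy $I(\mathbf Y)\le3/\beta$. Lemma 8 then gives
$$\mathbb E_\omega\max_{i,j\in S_\omega}\bigl|\langle y_{\omega_i},y_{\omega_j}\rangle-\bar X_\omega(i,j)\bigr|=O(\varepsilon^2).\tag{7}$$
For fixed $\varepsilon$, each $y_v$ is computable in time $2^{O(\log^4N)}$. Its numerical error is absorbed in the estimates below.

## 7. Proof of Theorem 1

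For MAX CUT, one can now apply random hyperplane rounding. To handle every $\Lambda$, we fold the variables into a constant number of classes.

Let $d=\lceil\varepsilon^{-4}\rceil$, and let $\Gamma$ be a $d\times(N+1)$ matrix of independent uniform signs divided by $\sqrt d$. For unit vectors $y,y'$, the inner product $\langle\Gamma y,\Gamma y'\rangle$ has mean $\langle y,y'\rangle$ and variance at most $2/d$.

Fix a finite $\varepsilon$-net of the unit sphere in $\mathbb R^d$. By a fixed rule, choose a net point $z_v$ within $2\varepsilon$ of $\Gamma y_v/|\Gamma y_v|$, using a default point if $\Gamma y_v$ is very short. Also give each depth an independent uniform color from a set of $\lceil1/\varepsilon\rceil$ colors.

The **class** of a non-root node $v$ consists of $z_v$ and the color of $|v|$. The root has its own class. The number of classes depends only on $\varepsilon$.

Call a leaf $\omega$ *good* if:

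- its constraint's variables have distinct colors;
- its error in (7) is at most $\varepsilon$;
- $\Gamma$ changes $\langle y_{\omega_i},y_{\omega_j}\rangle$ by at most $\varepsilon$ for all $i,j\in S_\omega$, including $i=j$.

By a union bound and the Markov and Chebyshev inequalities, the fraction $q$ of leaves that are not good satisfies $\mathbb Eq=O(\varepsilon)$. At a good leaf, the numbers
$$e_{ij}=\langle z_{\omega_i},z_{\omega_j}\rangle-\bar X_\omega(i,j)\qquad(i<j,\ i,j\in S_\omega)$$
satisfy $\sum|e_{ij}|\le\eta$, where $\eta=C_k\varepsilon<1$ for a constant $C_k$.

For the analysis, form an ordinary instance whose variables are the non-root classes. Include the constraint of each good leaf with weight $2^{-N}$. Give each class, including the root class, the unit vector
$$\sqrt{1-\eta}\,z\oplus\sqrt\eta\,\mathbf e,$$
where $z$ is its net point and $\mathbf e$ is a basis vector private to that class.

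For a good leaf, let $\nu_\omega$ have density
$$1+\frac{1-\eta}{\eta}\sum_{i<j}e_{ij}x_ix_j$$
with respect to the uniform distribution on assignments with $x_0=1$. The density is nonnegative and has mean 1. The functions $x_ix_j$ for $i<j$ are orthonormal. Hence the distribution $(1-\eta)\bar\mu_\omega+\eta\nu_\omega$ has off-diagonal moments $(1-\eta)\langle z_{\omega_i},z_{\omega_j}\rangle$. These are exactly the inner products of the class vectors.

We have therefore constructed a feasible solution to the basic relaxation of the folded instance, with value at least $f(\bar{\mathbf X})-q-\eta$. Some assignment to the classes consequently has value at least
$$\alpha_\Lambda\bigl(f(\bar{\mathbf X})-q-\eta\bigr)$$
on the tree instance.

There are only constantly many assignments to the classes. Estimate all their values within $\varepsilon$ by sampling leaves, and keep the best. By Lemma 7, the expected value of the result is at least $\alpha_\Lambda\mathrm{OPT}-O(\varepsilon)$.

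To answer a query, compute the node's class and look up its value. The stored samples, projection, colors and lookup table have polynomial total length. Lemma 4 and the amplification in Section 2 finish the proof. ∎

## 8. MAX SAT in polynomial time

*Proof of Theorem 2.* We work directly with the specification. We solve a linear relaxation by locally evaluated stochastic gradient steps, and apply the linear rounding function of Goemans and Williamson [GW94].

Call a clause *short* if it has at most four literals, and *long* otherwise. For a fractional assignment $y$ with entries in $[0,1]$, let $y(C)$ be the sum of the literal values in clause $C$. A negated variable $u$ has literal value $1-y_u$. Define the concave function
$$\mathcal L(y)=\sum_{C\text{ short}}w_C\min\{1,y(C)\},$$
and let $y^*$ maximize it. If long clauses have total weight $w_{\rm long}$, then $\mathrm{OPT}\le\mathcal L(y^*)+w_{\rm long}$.

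Let $\pi_u$ be the total weight of short clauses containing $u$. Then $\sum_u\pi_u\le4$. Write $\|x\|_\pi^2=\sum_u\pi_ux_u^2$.

**Sampling.** Put $T=\lceil4/\varepsilon^2\rceil$ and $\eta=\varepsilon/4$. For each round $r<T$ and each declaration, sample a short clause containing the declared variable from the expansion of its cell, in proportion to weight. Use independent samples in different rounds. This takes polynomial time after computing, bottom-up, the weight of short clauses containing each pin and declared variable.

All copies of a declaration use the same relative clause address. Thus polynomially many stored samples specify a correctly distributed clause $C_{r,u}$ for every variable $u$ with $\pi_u>0$.

**Iteration.** Start with $y_u^0=1/2$. Set $g_u^r=0$ if $\pi_u=0$ or $y^r(C_{r,u})\ge1$. Otherwise, let $g_u^r=\pm1$ be the sign of $u$ in $C_{r,u}$. Let $y_u^{r+1}$ be $y_u^r+\eta g_u^r$, clipped to $[0,1]$.

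Conditioned on earlier rounds, the vector $(\pi_u\mathbb Eg_u^r)_u$ is a supergradient of $\mathcal L$ at $y^r$. This does not require independence between variables. Since $\|g^r\|_\pi^2\le4$,
$$\mathbb E\|y^{r+1}-y^*\|_\pi^2\le\mathbb E\|y^r-y^*\|_\pi^2-2\eta\,\mathbb E[\mathcal L(y^*)-\mathcal L(y^r)]+4\eta^2.$$
Also $\|y^0-y^*\|_\pi^2\le1$. For $\bar y=T^{-1}\sum_{r<T}y^r$, summation and concavity give
$$\mathbb E\mathcal L(\bar y)\ge\mathcal L(y^*)-\frac1{2\eta T}-2\eta\ge\mathcal L(y^*)-\varepsilon.$$
A coordinate of $y^{r+1}$ depends on at most four coordinates of $y^r$. Thus $\bar y_u$ is computable in time $2^{O(T)}\operatorname{poly}(n)$.

**Rounding.** Draw an independent uniform threshold in $[0,1]$ for each declaration. Set $u$ true if its threshold is below $1/4+\bar y_u/2$. These probabilities have a common denominator depending only on $\varepsilon$, so discrete thresholds suffice. By (P), the variables within each clause are rounded independently.

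A long clause is satisfied with probability at least $1-(3/4)^5>3/4$. For a clause $C$ of length $j\le4$, put $z=\min\{1,\bar y(C)\}$. By the arithmetic–geometric mean inequality, it is satisfied with probability at least
$$1-\Bigl(\frac34-\frac z{2j}\Bigr)^j.$$
This function is concave on $[0,1]$ and nonnegative at $0$. At $z=1$, its values for $j=1,2,3,4$ are
$$\tfrac34,\qquad\tfrac34,\qquad1-(7/12)^3,\qquad1-(5/8)^4,$$
all at least $3/4$. It is therefore at least $3z/4$ throughout $[0,1]$. The expected value of the assignment is at least $\frac34(\mathrm{OPT}-\varepsilon)$. ∎

## 9. Deterministic algorithms for graphs

*Proof of Theorem 3.* We use partial expansion, as in [MHSR], but cut according to subtree size instead of level.

Let $K=\lceil n^2/\varepsilon\rceil$. Call a cell *heavy* if its expansion declares more than $K$ vertices, and *light* otherwise. A *hub* is a vertex declared directly in an instance of a heavy cell.

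By (P), instances of the same cell root disjoint subtrees. Each heavy cell therefore has at most $|V|/K$ instances. There are at most $n$ declarations, so
$$\#\text{hubs}\le n|V|/K\le\varepsilon|V|/n.\tag{8}$$

The other vertices split into *pieces*, one for each maximal subtree rooted at a light instance. Each piece has at most $K$ vertices, and by (P) no edge joins two pieces. The graph on a piece, and its number of edges to hubs, depend only on its root cell. We compute these data bottom-up by storing, for each light cell, the edge multiplicities among its pins and its at most $K$ vertices.

We will choose one vertex subset for each type of piece. Their union has a polynomial-size specification: retain the calls between heavy cells, and replace each piece by a list of its chosen vertices with their relative addresses. Its value and membership queries are computable exactly in polynomial time.

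**(a)** Coloring vertices by their declarations is a proper coloring, by (P). Thus $\mathrm{OPT}\ge|V|/n$. By (8), deleting the hubs loses at most $\varepsilon\,\mathrm{OPT}$. Each piece belongs to the hereditary class, so we can run the ordinary algorithm on each type. The union is independent and has size at least $(1-\varepsilon)\rho\,\mathrm{OPT}$.

**(b)** First delete isolated vertices. This is possible because a vertex's degree depends only on its declaration. We then have $|V|\le2|E|\le4\,\mathrm{OPT}$.

Charge each edge to an endpoint whose declaration is deepest in the tree. By (P) and simplicity, each vertex receives at most $n$ charges. By (8), there are at most $\varepsilon|V|\le4\varepsilon\,\mathrm{OPT}$ edges between hubs.

For a piece, let $b$ count its edges to hubs and let $c$ be its maximum internal cut. Summing over all pieces gives
$$\sum(b+c)\ge(1-4\varepsilon)\mathrm{OPT}.$$

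Put all hubs on one side. For each piece there are two options.

1. Put the entire piece on the other side. This cuts $b$ edges.
2. Find an internal cut of size at least $ac$, where $a=0.878$, using the derandomized Goemans–Williamson algorithm [GW95, MR]. This cut or its complement also cuts at least $b/2$ edges to hubs.

The better option cuts at least
$$\frac{a-1/2}{a+1/2}\,b+\frac1{a+1/2}\Bigl(ac+\frac b2\Bigr)=\frac a{a+1/2}(b+c)$$
edges. Since $a/(a+1/2)>0.6371$, taking $\varepsilon=10^{-5}$ gives ratio at least $0.637$. ∎
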